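\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\textbf{Front-like entire solutions of monostable reaction-diffusion
systems from a single monotone iteration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Wu and Wang on front-like entire
solutions of monostable reaction-diffusion systems. For a cooperative system,
one monotone iteration on the whole of space-time yields the largest entire
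solution below a given sum of exponential solutions of the linearized system.
One exponential gives a traveling front or the spatially independent solution,
and several give the front-like solutions. All these solutions are expressed
through one nondecreasing function of the exponentials, from which their
qualitative properties follow. For a non-cooperative system, the same integral
operator leaves an order interval invariant and so has a fixed point. No
initial value problem is solved, and the existence of fronts is not assumed. We
also obtain the limits with respect to the shift parameters without the
hypothesis $f'(u)\le f'(\0)$.

\medskip
\noindent\textbf{AMS Subject Classification:} 35K57; 35B08; 35B40; 35C07.
\end{abstract}

\section{Introduction}

We study entire solutions, that is, classical solutions defined on all of
$\R^{N+1}$, of the system
\begin{equation}\label{eq:rd}
u_t=D\Delta u+f(u),\qquad x\in\R^N,\ t\in\R,
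\end{equation}
where $u=(u_1,\dots,u_m)$ and $D=\mathrm{diag}(d_1,\dots,d_m)$ with all
$d_k>0$. Inequalities, maxima and minima of vectors are taken componentwise. We
write $u\wedge w$ for the minimum, $u\gg w$ if $u_k>w_k$ for every $k$, and
$u\sim w$ if $u_k/w_k\to1$ for every $k$. We call $f$ cooperative if $f_k$ is
nondecreasing in $u_j$ for $j\ne k$, and a matrix cooperative if its
off-diagonal entries are nonnegative.

The most familiar nonconstant entire solutions are traveling fronts. For
cooperative monostable systems they are treated in \cite{VVV,LWL,FZ}. Wang
\cite{Wang} obtained traveling waves for non-cooperative systems that lie
between two cooperative ones.

Entire solutions that combine several fronts were constructed for the
Fisher--KPP equation by Hamel and Nadirashvili \cite{HN1,HN2}. See \cite{MT} for
a two-component competition system and \cite{WR} for nonlocal equations with
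delay. Wu and Wang \cite{WW} proved the corresponding theorems for
\eqref{eq:rd}, with and without cooperativity. Their proof takes the fronts from
\cite{FZ,Wang} and constructs a spatially independent solution separately. It
then solves initial value problems starting at $t=-n$, bounds the solutions by
comparison principles, estimates their derivatives up to third order, and
extracts a limit.

Our purpose is to prove these theorems more simply. The idea is to ask for the
\emph{largest} entire solution below a solution $\Pi$ of the linearized system.
It is the limit of a decreasing sequence, and no subsolution is needed to
construct it. By maximality it lies above every front that lies below $\Pi$, and
it inherits every monotonicity of $\Pi$. The only estimate to be made is a short
induction for a single exponential, which produces the fronts and the spatially
independent solution together. The outside tools are the standard estimates for
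the linear heat operator and, in the non-cooperative case, the
Schauder--Tychonoff theorem.

The ingredients have a long history. Monotone iteration is classical \cite{Sat}.
Its use for wave profiles, with a difference of two exponentials as lower
barrier, can be found in \cite{Diek,WZ,FZ,Wang}. The combination of two
auxiliary monotone problems with Schauder's theorem is due, for wave profiles,
to Ma \cite{Ma} and Wang \cite{Wang}, among others. We apply these devices
directly in the variables $(x,t)$. Labeling nonlinear solutions by linear ones
that dominate them is familiar from the theory of moderate solutions \cite{Dyn}.
For scalar KPP equations it appears in the work of Zlato\v{s} \cite{Zl} and in
the recent proof of the Hamel--Nadirashvili conjecture by Guo, Wang and Zhou
\cite{GWZ}, where $f$ is concave and the solution is recovered from initial
value problems. What we contribute is the reduction of the results of \cite{WW}
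to Lemmas \ref{lem:max} and \ref{lem:one} below, and the removal of a hypothesis
in Theorem \ref{thm:limit}.

Put $B=f'(\0)$ and $A(\lambda)=\lambda^2D+B$. The standing assumptions are those
of \cite{WW}.
\begin{description}
\item[$\rm(A_0)$] For some $\K\gg\0$ we have $f\in C^2([\0,\K],\R^m)$ and
$f(\0)=f(\K)=\0$, and $\K$ is the only zero of $f$ with $\0\ll u\le\K$.
\item[$\rm(A_1)$] Either (a) $B$ is cooperative and irreducible and has a
positive principal eigenvalue; or (b) for every $\lambda\ge0$, $A(\lambda)$ is
block lower triangular, the principal eigenvalue of its first diagonal block is
positive and exceeds those of the other blocks, and this eigenvalue has an
eigenvector $\gg\0$ depending continuously on $\lambda$.
\end{description}
In either case $A(\lambda)$ has a principal eigenvalue $M(\lambda)>0$ with an
eigenvector $v(\lambda)\gg\0$. The function $M(\lambda)/\lambda$ attains its
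minimum $c_*$ over $\lambda>0$ at a point $\lambda_*$, and for $c>c_*$ there is
$\lambda_1(c)\in(0,\lambda_*)$ with
\begin{equation}\label{eq:disp}
M(\lambda_1(c))=c\lambda_1(c),\qquad M(\lambda)<c\lambda\quad\text{for }
\lambda_1(c)<\lambda\le\lambda_*;
\end{equation}
see \cite{FZ,Wang}. We set $\lambda^*=M(0)$ and $v^*=v(0)$, and we let $\cV$ be
the cone of finite nonnegative combinations of the vectors $v(\lambda)$,
$0\le\lambda\le\lambda_*$.

Section 2 treats cooperative systems and Section 3 non-cooperative ones. Section
4 contains an application, and Section 5 some closing comments.

\section{Entire solutions for cooperative systems}

In this section we add two assumptions.
\begin{description}
\item[$\rm(A_2)$] $f$ is cooperative on $[\0,\K]$.
\item[$\rm(A_3)$] $f(\K\wedge z)\le Bz$ for every $z\in\cV$.
\end{description}
In \cite{WW} the range of $\lambda$ in $\rm(A_3)$, and in $\rm(A_5)'$ below, is
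printed as $[0,\lambda^*]$. The proofs there apply these assumptions at
$\lambda_1(c)\in(0,\lambda_*)$, so we read the range as $[0,\lambda_*]$.

The main theorem refers to the following special solutions. Their existence is
known \cite{FZ,Wang,WW}, and it is proved again in Section \ref{sec:exist}.

\begin{proposition}\label{prop:front}
Assume $\rm(A_0)$--$\rm(A_3)$ and let $c>c_*$. There are functions
$\Phi_c,\Gamma:\R\to[\0,\K]$, both $\gg\0$, with limits $\0$ at $-\infty$ and
$\K$ at $+\infty$, such that $\Phi_c(x\cdot\nu+ct)$, for $\|\nu\|=1$, and
$\Gamma(t)$ solve \eqref{eq:rd}, and
\[
\Phi_c(\xi)\le v(\lambda_1(c))e^{\lambda_1(c)\xi},\qquad
\Gamma(t)\le v^*e^{\lambda^*t}.
\]
In both inequalities the two sides are related by $\sim$ at $-\infty$.
\end{proposition}

Below, $\Phi_c$ and $\Gamma$ stand for any functions with these properties.

\subsection{Preliminaries}

Let $L-1$ be a Lipschitz constant of $f$ on $[\0,\K]$ in the maximum norm
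$|\cdot|$, and put
\[
Q(u)=f(u)+Lu,\qquad P=B+LI,\qquad \cL=\partial_t-D\Delta+L.
\]
By $\rm(A_2)$,
\begin{equation}\label{eq:mono}
Q(u)-Q(w)\ge u-w\qquad\text{for }\0\le w\le u\le\K,
\end{equation}
and $P\ge I$ entrywise. By $\rm(A_3)$,
\begin{equation}\label{eq:lin}
Q(\K\wedge z)\le Pz\qquad\text{for }z\in\cV.
\end{equation}

\begin{remark}\label{rem:used}
In this section $\rm(A_3)$ is used only through \eqref{eq:lin}. The smoothness
of $f$ is used only through Lipschitz continuity and the expansion
$f(u)=Bu+O(|u|^2)$.
\end{remark}

Define the Green operator of $\cL$ by
\[
(Gw)_k(x,t)=\int_0^\infty\!\!\int_{\R^N}
\frac{e^{-Ls-\|y\|^2/(4d_ks)}}{(4\pi d_ks)^{N/2}}\,w_k(x-y,t-s)\,dy\,ds .
\]
It preserves order, commutes with translations, and maps a constant $b$ to
$b/L$. If $w=e^{\eta\cdot x+\mu t}b$ with $b\gg\0$, then
$(\cL w)_k=(L+\mu-d_k\|\eta\|^2)w_k$, and the Gaussian integral gives
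\begin{equation}\label{eq:exp}
G\cL w=w\qquad\text{provided that }\cL w\gg\0 .
\end{equation}
We use the following classical facts about heat potentials; see
\cite[Chapter IV]{LSU} or \cite[Chapter 8]{Kr}. Fix $\alpha\in(0,1)$. On
$\R^{N+1}$, the operator $G$ is bounded from $L^\infty$ to $C^{\alpha,\alpha/2}$
and from $C^{\alpha,\alpha/2}$ to $C^{2+\alpha,1+\alpha/2}$, and $\cL Gw=w$ for
$w\in C^{\alpha,\alpha/2}$. Conversely, $u=G\cL u$ if $u\in C^{2,1}$ and both
$u$ and $\cL u$ are bounded; this is Duhamel's formula with the initial time
sent to $-\infty$.

For measurable $u:\R^{N+1}\to[\0,\K]$ set
\[
Fu=G\big(Q(u)\big).
\]
Convergence in $\cT$ means locally uniform convergence of a function, of its
time derivative and of its space derivatives up to order two. The next lemma
holds for every Lipschitz $f$, cooperative or not.

\begin{lemma}\label{lem:F}
{\rm(i)} $F$ has equicontinuous range, and $Fu_n\to Fu$ locally uniformly
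whenever $u_n\to u$ pointwise.

{\rm(ii)} The fixed points of $F$ are exactly the entire solutions of
\eqref{eq:rd} with values in $[\0,\K]$. For such solutions, pointwise
convergence implies convergence in $\cT$.
\end{lemma}

\begin{proof}
The range of $F$ is bounded in $C^{\alpha,\alpha/2}$. Together with dominated
convergence this gives (i). If $u=Fu$, then $Q(u)$ is bounded in
$C^{\alpha,\alpha/2}$, so $u$ is bounded in $C^{2+\alpha,1+\alpha/2}$ by a
constant independent of $u$, and $\cL u=Q(u)$. This equation is \eqref{eq:rd}.
Conversely, a solution satisfies $u=G\cL u=Fu$. The last assertion follows from
the Arzel\`a--Ascoli theorem.
\end{proof}

We shall also need the inequality
\begin{equation}\label{eq:gap}
c\lambda_1(c)>\lambda^*\qquad\text{for }c>c_*.
\end{equation}
To see it, let $\lambda=\lambda_1(c)$ and choose $r>0$ so that
$w=rv(\lambda)-v^*\ge\0$ with $w_k=0$ for some $k$. Since $B$ is cooperative,
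$0\le(Bw)_k=(c\lambda-d_k\lambda^2-\lambda^*)v_k^*$.

\subsection{Main results for cooperative systems}

Let $l\ge1$. Let $p$ denote a choice of unit vectors
$\nu_1,\dots,\nu_l\in\R^N$, speeds $c_1,\dots,c_l>c_*$, shifts
$h_1,\dots,h_{l+1}\in\R$, and numbers $\chi_1,\dots,\chi_{l+1}\in\{0,1\}$ that
are not all zero. With $\xi_i=x\cdot\nu_i+c_it+h_i$, put
\begin{align}
\underline u(x,t)&=\max\Big\{\max_{i\le l}\chi_i\Phi_{c_i}(\xi_i),\
\chi_{l+1}\Gamma(t+h_{l+1})\Big\},\label{eq:under}\\
\Pi(x,t)&=\sum_{i=1}^l\chi_iv(\lambda_1(c_i))e^{\lambda_1(c_i)\xi_i}
+\chi_{l+1}v^*e^{\lambda^*(t+h_{l+1})},\label{eq:Pi}
\end{align}
and $\vartheta=\min_{i\le l}c_i\lambda_1(c_i)$. For $R,\tau\in\R$ and $i\le l$
define
\[
T^i_{R,\tau}=\{x\cdot\nu_i\ge R,\ t\ge\tau\},\qquad
\tilde T^i_{R,\tau}=\{x\cdot\nu_i\le R,\ t\le\tau\},
\]
and let $T^{l+1}_{R,\tau}=\{t\ge\tau\}$ and
$\tilde T^{l+1}_{R,\tau}=\{t\le\tau\}$.

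The first theorem is \cite[Theorem 2.9]{WW}.

\begin{theorem}\label{thm:coop}
Assume $\rm(A_0)$--$\rm(A_3)$. For each $p$, system \eqref{eq:rd} has an entire
solution $U_p$ with
\begin{equation}\label{eq:bounds}
\underline u\le U_p\le\K\wedge\Pi\qquad\text{on }\R^{N+1}
\end{equation}
and with the following properties.
\begin{description}
\item[\rm(i)] $\0\ll U_p\ll\K$ and $\partial_tU_p\gg\0$.
\item[\rm(ii)] $U_p\to\0$ as $t\to-\infty$, locally uniformly in $x$.
\item[\rm(iii)] $U_p\to\K$ as $t\to+\infty$, locally uniformly in $x$, and
uniformly in $x$ if $\chi_{l+1}=1$.
\item[\rm(iv)] If $\chi_{l+1}=1$, then
$U_p(x,t)\sim\Gamma(t+h_{l+1})\sim v^*e^{\lambda^*(t+h_{l+1})}$ as
$t\to-\infty$, for each $x$.
\item[\rm(v)] If $\chi_{l+1}=0$, then $U_p(x,t)=O(e^{\vartheta t})$ as
$t\to-\infty$, for each $x$.
\item[\rm(vi)] $U_p$ is nondecreasing in each of $h_1,\dots,h_{l+1}$.
\item[\rm(vii)] If $\eta\in\R^N$ and $\chi_i\,\eta\cdot\nu_i\ge0$ for all
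$i\le l$, then $\eta\cdot\nabla U_p\ge\0$. In particular, let $N=l=2$,
$\chi_1=0$ and $\nu_2=(\cos\theta,\sin\theta)$. Then $\partial_{x_1}U_p\ge\0$ if
$\cos\theta\ge0$, and $\partial_{x_1}U_p\le\0$ if $\cos\theta\le0$. The same
holds for $\partial_{x_2}U_p$ with $\sin\theta$, and with the two fronts
interchanged.
\item[\rm(viii)] If $\chi_i=1$, then $U_p\to\K$ as $h_i\to+\infty$, in $\cT$ and
uniformly on every $T^i_{R,\tau}$.
\end{description}
\end{theorem}

When $\chi_i=0$ the solution does not depend on $h_i$, here or in \cite{WW}.
This is why ``increasing'' in part (vi) of \cite{WW} is understood in the weak
sense, and why we have made the condition $\chi_i=1$ explicit in (viii).

The second theorem concerns the same family $U_p$. Its first part corresponds to
\cite[Theorem 2.10(i)--(iii)]{WW}, where it is assumed in addition that
$f'(u)\le f'(\0)$ on $[\0,\K]$.

\begin{theorem}\label{thm:limit}
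Assume $\rm(A_0)$--$\rm(A_3)$.
\begin{description}
\item[\rm(i)] Suppose that $\chi_i=1$ and $\sum_j\chi_j\ge2$, and obtain $p'$
from $p$ by setting $\chi_i=0$. Then $U_p\to U_{p'}$ as $h_i\to-\infty$, in
$\cT$ and uniformly on every $\tilde T^i_{R,\tau}$.
\item[\rm(ii)] Suppose that $\chi_{l+1}=0$, and obtain $p^*$ from $p$ by
replacing each $h_i$ with $h_i^*$. If $x_0\cdot\nu_i+c_it_0=h_i-h_i^*$ for all
$i\le l$, then $U_p(x,t)=U_{p^*}(x+x_0,t+t_0)$.
\end{description}
\end{theorem}

\subsection{Existence of fronts and spatially independent solutions}
\label{sec:exist}

Fix the $\nu_j$ and $c_j$. Put $\kappa_j=\lambda_1(c_j)$ for $j\le l$, and
$\kappa_{l+1}=0$, $\nu_{l+1}=0$. For $1\le j\le l+1$ and
$a\in[0,\infty)^{l+1}$ set
\[
\mu_j=M(\kappa_j)>0,\qquad \sigma_j(x,t)=\kappa_j\,x\cdot\nu_j+\mu_jt,\qquad
E_j=e^{\sigma_j}v(\kappa_j),\qquad \Pi_a=\sum_ja_jE_j .
\]
The eigenvalue equation gives $\cL E_j=PE_j\gg\0$. Hence, by \eqref{eq:exp},
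\begin{equation}\label{eq:GP}
GP\,\Pi_a=\Pi_a .
\end{equation}

\begin{lemma}\label{lem:max}
The functions $u_n=F^n(\K\wedge\Pi_a)$ decrease to an entire solution $V_a$,
which is the largest entire solution with $\0\le V_a\le\K\wedge\Pi_a$. The
function $\Theta(a):=V_a(0,0)$ is nondecreasing in $a$, and
\begin{equation}\label{eq:hull}
V_a(x,t)=\Theta\big(a_1e^{\sigma_1(x,t)},\dots,
a_{l+1}e^{\sigma_{l+1}(x,t)}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $F$ preserves order, and it fixes $\0$ and $\K$. Thus
$\0\le Fu_0\le\K$. By \eqref{eq:lin} and \eqref{eq:GP},
$Fu_0\le GP\Pi_a=\Pi_a$. So $\0\le u_1\le u_0$, and by induction
$\0\le u_{n+1}\le u_n$. By Lemma \ref{lem:F}, the limit is a fixed point of $F$
and hence an entire solution. Any entire solution with $\0\le u\le u_0$
satisfies $u=F^nu\le u_n$ for all $n$, so $u\le V_a$.

Finally, $\Pi_a$ is nondecreasing in $a$, and translating $\Pi_a$ by $(x,t)$
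multiplies each $a_j$ by $e^{\sigma_j(x,t)}$. Since $F$ preserves order and
commutes with translations, $V_a$ has the same two properties.
\end{proof}

Let $e_1,\dots,e_{l+1}$ be the standard basis of $\R^{l+1}$.

\begin{lemma}\label{lem:one}
For each $j$ we have $\Theta(re_j)\sim rv(\kappa_j)$ as $r\to0^+$ and
$\Theta(re_j)\to\K$ as $r\to\infty$. Moreover, $\Theta(re_j)\gg\0$ for $r>0$.
\end{lemma}

\begin{proof}
Choose $\gamma\in(1,2]$ with $\delta:=\gamma\mu_j-M(\gamma\kappa_j)>0$. For
$j\le l$ any $\gamma$ close to $1$ will do, by \eqref{eq:disp}; for $j=l+1$ take
$\gamma=2$. The function $W=e^{\gamma\sigma_j}v(\gamma\kappa_j)$ satisfies
$\cL W=(P+\delta)W\gg\0$, so $G(P+\delta)W=W$. Take $q$ so large that, at every
point of $\R^{N+1}$,
\[
E_j-\K\le qW,\qquad\text{and}\qquad
Pu-Q(u)\le q\delta W\quad\text{whenever }\0\le u\le\K\wedge E_j .
\]
The first condition can be met because $\sigma_j$ is bounded below wherever a
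component of $E_j-\K$ is positive. The second can be met because
$|Pu-Q(u)|=|Bu-f(u)|\le C|u|^\gamma$ on $[\0,\K]$.

Let $u_n$ be the iterates of Lemma \ref{lem:max} for $a=e_j$. The first
condition gives $E_j-u_0\le qW$. If $E_j-u_n\le qW$, then \eqref{eq:GP} and the
second condition give
\[
E_j-u_{n+1}=G\big[P(E_j-u_n)+Pu_n-Q(u_n)\big]\le q\,G(P+\delta)W=qW .
\]
Hence $\0\le E_j-V_{e_j}\le qW$. By \eqref{eq:hull} this says that
$\Theta(re_j)=rv(\kappa_j)+O(r^\gamma)$. In particular $\Theta(re_j)\gg\0$ for
small $r>0$, and by monotonicity for all $r>0$.

As $r\to\infty$, $\Theta(re_j)$ increases to a vector $b$ with $\0\ll b\le\K$.
By \eqref{eq:hull}, $V_{re_j}\to b$ pointwise. So $b=Fb=b+f(b)/L$, and $b=\K$ by
$\rm(A_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:front}]
Take $c_1=c$. By Lemmas \ref{lem:max} and \ref{lem:one}, the nondecreasing
functions $\Phi_c(\xi)=\Theta(e^{\kappa_1\xi}e_1)$ and
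$\Gamma(t)=\Theta(e^{\lambda^*t}e_{l+1})$ have the required properties. The
equation for $\Phi_c$ does not depend on the unit vector $\nu$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:coop} and \ref{thm:limit}}

Given $p$, put $a_i=\chi_ie^{\kappa_ih_i}$ for $i\le l$ and
$a_{l+1}=\chi_{l+1}e^{\lambda^*h_{l+1}}$. Then $\Pi_a=\Pi$, and we define
$U_p=V_a$.

\begin{proof}[Proof of Theorem \ref{thm:coop}]
Each function in the maximum \eqref{eq:under} is an entire solution between $\0$
and $\K\wedge\Pi$. By maximality it lies below $U_p$. This proves
\eqref{eq:bounds}.

The upper bound in \eqref{eq:bounds} gives (ii) and (v). The lower bound gives
$U_p\gg\0$, (iii) and (viii), where the convergence in $\cT$ comes from Lemma
\ref{lem:F}(ii). If $\chi_{l+1}=1$, then \eqref{eq:gap} shows that
$\Pi(x,t)\sim v^*e^{\lambda^*(t+h_{l+1})}$ as $t\to-\infty$, so the two bounds
together give (iv). Since $\Theta$ is nondecreasing, \eqref{eq:hull} gives (vi),
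(vii) and $\partial_tU_p\ge\0$.

It remains to prove the strict inequalities in (i). For $\tau>0$, the difference
$Z=U_p(\cdot,\cdot+\tau)-U_p\ge\0$ satisfies $Z\ge GZ$, by $U_p=FU_p$ and
\eqref{eq:mono}. Divide by $\tau$ and let $\tau\to0$. Fatou's lemma gives
$\partial_tU_p\ge G(\partial_tU_p)$. The kernel of $G$ is positive, so a
component of $\partial_tU_p$ that vanishes at $(x_0,t_0)$ vanishes for all
$t<t_0$. That component of $U_p(x_0,\cdot)$ would then be a positive constant on
$(-\infty,t_0)$, contrary to (ii). Thus $\partial_tU_p\gg\0$, and
$U_p(x,t)\ll U_p(x,t+1)\le\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We show that $\Theta$ is uniformly continuous on $[0,\infty)^{l+1}$. Each
component of $\Theta$ is upper semicontinuous, because $\Theta(a)$ is the
decreasing limit of $F^n(\K\wedge\Pi_a)(0,0)$, which is continuous in $a$ by
Lemma \ref{lem:F}(i). If $a^n\to a$ and $\tau>0$, then
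$a^n_j\ge a_je^{-\mu_j\tau}$ for all $j$ and all large $n$. Hence
$\liminf\Theta(a^n)\ge V_a(0,-\tau)$, and the right side tends to $\Theta(a)$ as
$\tau\to0$. So $\Theta$ is continuous. By Lemma \ref{lem:one} and monotonicity,
$\Theta(a)\to\K$ as $|a|\to\infty$, and therefore the continuity is uniform.

In \eqref{eq:hull}, the arguments of $\Theta$ for $U_p$ and for $U_{p'}$ differ
only by $a_ie^{\sigma_i}e_i$. As $h_i\to-\infty$, this tends to zero uniformly
on every $\tilde T^i_{R,\tau}$. With Lemma \ref{lem:F}(ii), this proves (i).
Part (ii) is immediate from \eqref{eq:hull}.
\end{proof}

\begin{remark}
In \cite[Theorem 2.10(iv)]{WW} a suitable $(x_0,t_0)$ is asserted to exist for
all $h_i,h_i^*$. The linear system in Theorem \ref{thm:limit}(ii) cannot be
dispensed with, however. Take $u_t=u_{xx}+u(1-u)$ with $l=3$, $\nu_i=1$,
$(\chi_j)=(1,1,1,0)$ and distinct $c_i>2$. On the line $x=-2\kappa_it$ we have
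$\sigma_j=(1-\kappa_i^2+(\kappa_j-\kappa_i)^2)t$. Along this line and its
translates, any function obeying \eqref{eq:bounds} is therefore
$\sim a_ie^{\sigma_i}$ as $t\to-\infty$. So the identity in (ii) forces
$x_0+c_it_0=h_i-h_i^*$ for $i=1,2,3$, and these equations are in general
incompatible.
\end{remark}

\section{Entire solutions for non-cooperative systems}

We keep $\rm(A_0)$ and $\rm(A_1)$, and replace $\rm(A_2)$ and $\rm(A_3)$ by the
following assumptions of \cite{WW}.
\begin{description}
\item[$\rm(A_2)'$] There are vectors $\0\ll\K^-\le\K\le\K^+$ and continuous,
piecewise $C^2$ maps $f^\pm:[\0,\K^+]\to\R^m$ with
$f^\pm(\0)=f^\pm(\K^\pm)=\0$. On $[\0,\K^+]$, $f$ is $C^2$ and
$f^-\le f\le f^+$.
\item[$\rm(A_3)'$] $\K^\pm$ is the only zero of $f^\pm$ with
$\0\ll u\le\K^\pm$, and $f^\pm$ have Jacobian $B$ at $\0$.
\item[$\rm(A_4)'$] $f^\pm$ are cooperative on $[\0,\K^+]$.
\item[$\rm(A_5)'$] $f^+(\K^+\wedge z)\le Bz$ for every $z\in\cV$.
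\end{description}
Piecewise smoothness is understood in the usual sense, so that $f^\pm$ are
Lipschitz and $f^\pm(u)=Bu+O(|u|^2)$. Nothing more about it is needed.

Let $L-1$ be a common Lipschitz constant of $f$ and $f^\pm$ on $[\0,\K^+]$.
Define $Q,Q^\pm$ and $F,F^\pm$ as in Section 2, now on this larger box. Then
$Q^-\le Q\le Q^+$, the maps $Q^\pm$ are nondecreasing, and by $\rm(A_5)'$
\begin{equation}\label{eq:linpm}
Q^-(\K^-\wedge z)\le Q^+(\K^+\wedge z)\le Pz\qquad\text{for }z\in\cV.
\end{equation}
By Remark \ref{rem:used}, Section 2 applies to $f^-$ on $[\0,\K^-]$. Let
$\Phi_c^-$ and $\Gamma^-$ be any functions as in Proposition \ref{prop:front}
for this system, and define $\underline u^-$ from them by \eqref{eq:under}. The
function $\Pi$ is still given by \eqref{eq:Pi}. The next result is the main
theorem of \cite[Section 3]{WW}.

\begin{theorem}\label{thm:noncoop}
Assume $\rm(A_0)$, $\rm(A_1)$ and $\rm(A_2)'$--$\rm(A_5)'$. For each $p$, system
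\eqref{eq:rd} has an entire solution $U$ with
\begin{equation}\label{eq:bounds2}
\underline u^-\le U\le\K^+\wedge\Pi\qquad\text{on }\R^{N+1}
\end{equation}
and with the following properties.
\begin{description}
\item[\rm(i)] $U\gg\0$, and $U\to\0$ as $t\to-\infty$, locally uniformly in $x$.
\item[\rm(ii)] If $\chi_{l+1}=1$, then
$\liminf_{t\to+\infty}\inf_{x\in\R^N}U(x,t)\ge\K^-$, and
$U(x,t)\sim v^*e^{\lambda^*(t+h_{l+1})}$ as $t\to-\infty$ for each $x$.
\item[\rm(iii)] If $\chi_{l+1}=0$, then
$\liminf_{t\to+\infty}\inf_{\|x\|\le R}U(x,t)\ge\K^-$ for each $R>0$, and
$U(x,t)=O(e^{\vartheta t})$ as $t\to-\infty$ for each $x$.
\end{description}
\end{theorem}

\begin{proof}
Let $U^-$ be the solution that Theorem \ref{thm:coop} gives for $f^-$, and let
$\overline u=\K^+\wedge\Pi$. Then $\underline u^-\le U^-\le\overline u$. Also
$F^+\overline u\le F^+\K^+=\K^+$, and $F^+\overline u\le\Pi$ by \eqref{eq:linpm}
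and \eqref{eq:GP}. The set
\[
\mathcal C=\{u\in C(\R^{N+1},\R^m):\ U^-\le u\le\overline u\}
\]
is nonempty, convex, and closed under locally uniform convergence. For
$u\in\mathcal C$,
\[
U^-=F^-U^-\le F^-u\le Fu\le F^+u\le F^+\overline u\le\overline u .
\]
So $F$ maps $\mathcal C$ into itself. By Lemma \ref{lem:F}(i) and the
Arzel\`a--Ascoli theorem, this map is continuous and has relatively compact
image. The Schauder--Tychonoff theorem states that a continuous self-map of a
nonempty closed convex subset of a Fr\'echet space has a fixed point if its
image is relatively compact. The fixed point $U$ so obtained is an entire
solution by Lemma \ref{lem:F}(ii), and it satisfies \eqref{eq:bounds2}.

In (i)--(iii), positivity and the statements for $t\to+\infty$ follow from the
lower bound in \eqref{eq:bounds2}. The convergence to $\0$ and the estimate
$O(e^{\vartheta t})$ follow from the upper bound. If $\chi_{l+1}=1$, both bounds
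are $\sim v^*e^{\lambda^*(t+h_{l+1})}$ as $t\to-\infty$, by \eqref{eq:gap}.
\end{proof}

\section{An application}

We give one model for which the weaker hypothesis of Theorem \ref{thm:limit}
matters. It is the buffered system of Tsai and Sneyd \cite{TS}, in the
monostable form considered in \cite[Section 4.1]{WW}:
\begin{equation}\label{eq:buffer}
\begin{cases}
\partial_tw_1=d_1\Delta w_1+w_1(1-w_1)+k_1w_2-k_2w_1(b-w_2),\\
\partial_tw_2=d_2\Delta w_2-k_1w_2+k_2w_1(b-w_2).
\end{cases}
\end{equation}
All constants are positive, and $\K=(1,k_2b/(k_1+k_2))$. Since
$\partial_2f_1=k_1+k_2w_1$, the condition $f'(w)\le f'(\0)$ fails.

\begin{theorem}
If $d_1\ge d_2$, $k_2b<1$ and $k_1\ge k_2$, then the conclusions of both Theorem
\ref{thm:coop} and Theorem \ref{thm:limit} hold for \eqref{eq:buffer}.
\end{theorem}

\begin{proof}
Conditions $\rm(A_0)$ and $\rm(A_2)$ are clear. The matrix
$B=\left(\begin{smallmatrix}1-k_2b&k_1\\k_2b&-k_1\end{smallmatrix}\right)$ is
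cooperative and irreducible with $\det B=-k_1<0$, so $\rm(A_1)$(a) holds. By
Remark \ref{rem:used} it remains to check \eqref{eq:lin}.

The first row of $A(\lambda)v=M(\lambda)v$ gives
$M(\lambda)>d_1\lambda^2\ge d_2\lambda^2$. The second row then gives
$k_2bv_1\ge k_1v_2$, so $v_1\ge k_2v_2$. Since also $K_1\ge k_2K_2$, every
$w=\K\wedge z$ with $z\in\cV$ satisfies $w_1\ge k_2w_2$. Hence
$f(w)-Bw=(w_1(k_2w_2-w_1),-k_2w_1w_2)\le\0$, and $Q(w)\le Pw\le Pz$.
\end{proof}

\section{Conclusion and discussion}

In the cooperative case, the fronts, the spatially independent solution and all
the front-like solutions with given speeds and directions come from one
continuous nondecreasing function $\Theta$ through \eqref{eq:hull}. The order
preservation of $F$ takes the place of the comparison principles, and maximality
takes the place of the extraction of subsequences. In the non-cooperative case
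one fixed point argument is added.

We make no claim of uniqueness. The solution $U_p$ is the largest one satisfying
\eqref{eq:bounds}, and we have not needed to identify it with the limit
constructed in \cite{WW}. As in that paper, the critical speed is excluded: the
choice of $\gamma$ in Lemma \ref{lem:one} requires $c_j>c_*$.

\end{document}
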